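\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst,cite}
\usepackage[a4paper,margin=2cm]{geometry}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\R{\mathbb{R}}
\def\Rn{\mathrm{Re}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\half{\tfrac12}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{corollary}{\indent Corollary}
\newtheorem{rem}{\indent Remark}

\begin{document}
\begin{center}
\bf ON THE BLAST WAVE PROBLEM FOR THE 1D COMPRESSIBLE\\
NAVIER--STOKES EQUATIONS: THE SEDOV--TAYLOR LAW\\
FOR LARGE DATA, UNIFORMLY IN THE VISCOSITY
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent\textbf{Abstract.}
We study 1D flows of a viscous heat-conducting polytropic gas after an energy $E$ is released in a bounded interval. The ambient gas is at rest and has unit density and zero temperature. The self-similar solution of the Euler equations predicts that at time $t$ the blast has reached a distance of order $R=(Et^2)^{1/3}$. We prove this law for the Navier--Stokes equations, without smallness, symmetry or closeness to the self-similar flow. As soon as $R$ dominates the effective size of the charge and the diffusion length, the distance from the origin to the compression front lies between $R/K$ and $KR$, and the energy beyond the distance $KR$ is $O(t^{-7/3})$. In the blast region, the density and the temperature have the predicted orders $1$ and $(E/t)^{2/3}$ in the logarithmic mean. The constant $K$ depends only on the adiabatic exponent and the Prandtl number, so the bounds persist in the limit of vanishing dissipation.
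\end{abstract}

\section{Introduction}

The classical theory of a strong explosion was created in the 1940s by G.I.~Taylor, J.~von Neumann and L.I.~Sedov \cite{Ta,vN,Se}. They found a self-similar solution of the Euler equations describing a point release of energy $E$ in a gas at zero pressure. In the planar case with unit ambient density, its shock moves proportionally to
\[
 R(t)=(Et^2)^{1/3}.
\]
This solution is a standard example of intermediate asymptotics \cite{Ba}: the same law is expected for a charge of finite size and arbitrary shape, and in the presence of viscosity and heat conduction. For inviscid flows bounded by a leading shock, the motion of the shock can be estimated by integral inequalities, see \cite{Go}. For the Navier--Stokes equations (with temperature-dependent coefficients) and for hard particle gases, the law has been confirmed by computations and formal asymptotics \cite{CGKD,GCKD,SCDK}. We know of no previous proof of it for the Navier--Stokes equations.

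The global theory of these equations in 1D, with constant coefficients and large data, goes back to A.V.~Kazhikhov and V.V.~Shelukhin \cite{KS,Ka}, see also \cite[Ch.~2]{AKM}. The large time behavior on the whole line was studied in \cite{Ji,LL}. The results on the line rest on the entropy relative to an ambient state of \emph{positive} temperature. In the blast problem the ambient entropy equals $-\infty$, and this functional is not available. Solutions whose temperature vanishes at infinity were constructed in \cite{LX}, globally in time for a gas of finite mass, with bounds on finite time intervals.

In this paper, we prove two-sided bounds of order $R(t)$ for the size of the blast, for the equations with constant coefficients. The initial temperature in the charge is an arbitrary $H^1$ function with integrable logarithm, and an outward initial velocity is allowed. The constants do not depend on the data, and they do not depend on the viscosity when the Prandtl number is fixed. We also obtain the predicted orders of the density, velocity and temperature. We do not prove convergence to the self-similar profile, and we do not treat spherical explosions.

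The main difficulty is the upper bound. One has to exclude that the energy is carried away by a thin fast pulse, as happens in a row of equal elastic balls. In a piecewise smooth inviscid flow this is prevented by the entropy jump at the leading shock. Here there is no leading shock, disturbances spread instantly, and heat conduction destroys the monotonicity of the entropy along particle paths. Moreover, we have no uniform bounds for the density.

We use instead an entropy that is switched on by a cut-off depending on the solution, namely, on primitives of the total energy. Ahead of the cut-off, the specific volume is controlled by primitives of the velocity. The motion of the cut-off is then paid for by the entropy production. Several ingredients are known. The representation of the specific volume through the primitive of the velocity is due to \cite{KS,Ka}. Working with primitives of the velocity and of the total energy rather than with the temperature, which removes the viscous heating term, is the basis of the continuous dependence bounds in weak norms in \cite{Zl}. The localization of the equation for the logarithm of the temperature is in the spirit of \cite{Mo}. Our lower bounds use the classical virial identity, cf.\ \cite{Si}.

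The rest of the text has three sections. Section~\ref{s2} contains the notation and three lemmas on the state of the gas ahead of the front at a fixed time. In Section~\ref{s3}, we pose the Cauchy problem, check its global solvability and prove, in five steps, the upper bound for the blast region (our first main result). In Section~\ref{s4}, we derive the two-sided Sedov--Taylor law (our second main result) and a corollary on the large time and vanishing dissipation limits.

\section{The notation and auxiliary bounds ahead of the front}
\label{s2}

Subscripts $x$, $z$ and $t$ denote derivatives. Integrals without limits are taken over $\R$, and $\|\cdot\|_q$ is the norm in $L^q(\R)$. We write $s_+=\max\{s,0\}$, $\ln_+s=(\ln s)_+$ and $Q_T=\R\times(0,T)$.

The letter $K$, with or without an index, denotes positive constants. In this section they depend only on a number $c_V>0$. Later they depend only on the specific heat $c_V$ and the ratio $\kappa/\nu$ of the heat conductivity to the viscosity. Constants that may also depend on the data, on the coefficients and on $T$ are denoted by $C$. We fix
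\[
 a=\tfrac29,\qquad \delta=\tfrac1{100}.
\]

Time plays no role in this section. Let functions $v>0$, $u$ and $\vt>0$ of $x\in\R$ satisfy
\[
 v-1,\,u,\,\vt\in H^1(\R),\qquad \exp(|x|/2)\,(|v-1|+|u|+\vt)\in L^2(\R).
\]
We set $\rho=1/v$ and $e=\half u^2+c_V\vt$ and define the primitives
\begin{gather}
 \Pi(x)=\int_x^\infty u\,dz,\qquad \xi(x)=\int_x^\infty(1-v)\,dz,\qquad
 \psi(x)=\int_x^\infty\xi\,dz,
\label{prim1}\\
 W(x)=\int_x^\infty e\,dz,\qquad H(x)=\int_x^\infty(z-x)^5\,v(z)W(z)\,dz,\qquad J=W+H.
\label{prim2}
\end{gather}
Throughout the section we assume that
\begin{equation}
 v\geq\exp(-\Pi),\qquad \psi\geq0\quad\text{on}\ \ \R.
\label{struct}
\end{equation}
The function $J$ decreases strictly from $+\infty$ to $0$. Let $X$ be the point where $J(X)=\delta$. Since $W_x=-e$, we have
\begin{equation}
 \int_X^\infty W^{p-1}e\,dx=\frac{W(X)^p}{p}\leq\frac1p\qquad\text{for any}\ \ p>0.
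\label{Wp}
\end{equation}

The first lemma says that to the right of $X$ the gas is not strongly compressed, and that its rarefied parts have a small total volume. No pointwise upper bound for $v$ is claimed.

\begin{lemma}
\label{l1}
For $X\leq x\leq x'$, the following bounds hold:
\begin{gather}
 v(x)\geq\half,\qquad \int_x^\infty[1+(z-x)^6]\,e\,dz\leq12J(x),
\label{z1}\\
 [1+(x'-x)^6]\,W(x')\leq12J(x)\leq1,\qquad \int_x^\infty[1+(z-x)^2]\,|u|\,dz\leq KJ(x)^{1/2},
\label{z2}\\
 \int_x^\infty|v-1|\,dz\leq KJ(x)^{1/4},\qquad |H_x(x)|\leq KJ(x).
\label{z3}
\end{gather}
\end{lemma}
\begin{proof}
Suppose that $x\geq X$ and $v\geq\half$ on $[x,\infty)$. Then
\[
 H(x)\geq\frac12\int_x^\infty(z-x)^5W\,dz=\frac1{12}\int_x^\infty(z-x)^6e\,dz,
\]
so the second bound \eqref{z1} holds at $x$. Since $\int_0^\infty(1+\tau^6)^{-1}d\tau=\pi/3$, the Cauchy--Schwarz inequality gives $|\Pi(x)|\leq(8\pi\delta)^{1/2}<\ln2$. Hence $v(x)>\half$ by \eqref{struct}. The function $v$ is continuous and tends to $1$ at infinity, so the smallest such $x$ is $X$. This proves \eqref{z1}. Bounds \eqref{z2} follow from \eqref{z1}, the second one by the Cauchy--Schwarz inequality.

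By \eqref{struct} we have $(1-v)_+\leq|\Pi|$, and \eqref{z2} yields
\[
 \int_x^\infty(1+z-x)(1-v)_+\,dz\leq KJ(x)^{1/2}.
\]
In particular, $\psi(x)=\int_x^\infty(z-x)(1-v)\,dz\leq KJ(x)^{1/2}$. On the whole line, $\psi\geq0$, $\psi_x=-\xi$ and $\psi_{xx}=1-v<1$. Therefore
\[
 0\leq\psi(x+\xi(x))\leq\psi(x)-\half\xi(x)^2,
\]
and $|\xi(x)|\leq KJ(x)^{1/4}$. The first bound \eqref{z3} now follows from $\int_x^\infty|v-1|\,dz=2\int_x^\infty(1-v)_+\,dz-\xi(x)$. Finally,
\[
 |H_x(x)|=5\int_x^\infty(z-x)^4vW\,dz\leq5H(x)+5W(x)\int_x^{x+1}v\,dz\leq KJ(x).\qedhere
\]
\end{proof}

We introduce the function and the two (possibly infinite) numbers
\begin{equation}
 \Lambda=c_V\ln\Big(1+\frac1\vt\Big)+\ln_+\frac2v,\quad\
 D=\int_X^\infty J^a\rho\Big(\frac{u_x^2}{\vt}+\frac{\vt_x^2}{\vt^2}\Big)dx,\quad\
 M=\int_X^\infty W^{-9/5}e^2\,dx.
\label{LDM}
\end{equation}
Here $D$ is a weighted entropy production. By \eqref{z1},
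\begin{equation}
 0\leq\Lambda\leq K\big(1+\ln_+(1/\vt)\big)\quad\text{on}\ \ [X,\infty).
\label{Lam}
\end{equation}
The next lemma limits how cold the gas can be at a point that has some energy ahead of it.

\begin{lemma}
\label{l2}
For $x\geq X$, we have $\Lambda(x)\leq KW(x)^{-1/7}(1+D)^{1/2}$.
\end{lemma}
\begin{proof}
Put $w=W(x)\in(0,\delta]$ and $m=\frac14w^{7/6}$. Define $x_1>x$ by $W(x_1)=w/2$. By \eqref{z2}, $x_1-x\leq(24\delta/w)^{1/6}\leq w^{-1/6}$. Since $\int_x^{x_1}e\,dz=w/2$, there is $x_2\in[x,x_1]$ with $e(x_2)\geq2m$. Let $x_3$ be the first point to the right of $x_2$ where $e=m$. Bound \eqref{z1} gives
\begin{gather*}
 12J(z)\geq\half w\,[1+(x_2-z)^6]\quad\text{on}\ \ [x,x_2],\\
 12J(z)\geq m\,[(x_3-z)+\tfrac17(x_3-z)^7]\quad\text{on}\ \ [x_2,x_3].
\end{gather*}
As $\frac16<a<1$, we get $\int_x^{x_3}J^{-a}\,dz\leq K(w^{-a}+m^{-a})\leq Kw^{-7/27}$. Next, let $\zeta(z)=\int_z^\infty|v-1|\,dz'$. By \eqref{z3} and $4a<1$,
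\[
 \int_x^{x_3}|v-1|J^{-a}\,dz\leq K\int_0^{\zeta(x)}\tau^{-4a}\,d\tau\leq K.
\]
Thus $\int_x^{x_3}vJ^{-a}\,dz\leq Kw^{-7/27}$, and by the Cauchy--Schwarz inequality
\[
 P:=\int_x^{x_3}\Big(\frac{|u_z|}{\sqrt\vt}+\frac{|\vt_z|}{\vt}\Big)dz\leq Kw^{-7/54}D^{1/2}.
\]

Let $\vt^*$ be the maximum of $\vt$ on $[x,x_3]$. Then $\ln(\vt^*/\vt(x))\leq P$. Integrating the inequality $|(\sqrt e)_z|\leq K(|u_z|+|\vt_z|/\sqrt\vt)$ over $[x_2,x_3]$, we also find $(\sqrt2-1)\sqrt m\leq K\sqrt{\vt^*}\,P$. Consequently,
\[
 \ln\frac1{\vt(x)}\leq P+\ln\frac{KP^2}{m}\leq3P+K+\frac76\ln\frac1w.
\]
It remains to apply \eqref{Lam} and the inequality $\frac7{54}<\frac17$.
\end{proof}

The last lemma contains the bounds for all terms produced by the cut-off in Section~\ref{s3}. Set
\begin{equation}
 B(x)=\int_x^\infty\big[(z-x)^4(e+|u|W)+(z-x)^5e^{3/2}\big]\,dz.
\label{B}
\end{equation}

\begin{lemma}
\label{l3}
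The following bounds hold:
\begin{gather}
 \int_X^\infty J^{a-2}\big(J_x^2+e\vt\Lambda^2\big)\,dx\leq K(1+M),
\label{c1}\\
 \int_X^\infty J^{a-1}B\Lambda\,dx\leq K(1+D)^{1/2}(1+M)^{1/2}.
\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
We have $|J_x|=e+|H_x|$ and $W\leq J\leq\delta$ on $[X,\infty)$. Since $2-a=\frac{16}9<\frac95$,
\begin{equation}
 J^{a-2}\leq J^{a-2}\ln^2W\leq KW^{-9/5}.
\label{JW}
\end{equation}
Also $J^{a-2}H_x^2\leq KJ^{a-1}|J_x|$ by \eqref{z3}, and the integral of the last function is at most $K$. This proves \eqref{c1} for the term with $J_x^2$.

For the other term, we use the inequality $\vt\Lambda^2\leq K(\vt+W)\ln^2W$. For $\vt\geq W$ it follows directly from \eqref{Lam}. For $\vt<W$ one uses in addition that $\tau\ln^2\tau$ increases on $(0,\delta]$. Hence, by \eqref{JW},
\[
 J^{a-2}e\vt\Lambda^2\leq K\big(W^{-9/5}e^2+W^{-4/5}e\big),
\]
and \eqref{Wp} completes the proof of \eqref{c1}.

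Now let $X\leq x<z$. Lemma~\ref{l2}, the monotonicity of $W$ and \eqref{z2} give
\[
 \Lambda(x)\leq KW(z)^{-1/7}(1+D)^{1/2},\quad
 J(x)^{a-1}\leq K\big[(z-x)^6W(z)\big]^{-7/9},\quad z-x\leq W(z)^{-1/6}.
\]
The last two bounds imply, for $j=4,5$,
\[
 \int_X^zJ(x)^{a-1}(z-x)^j\,dx\leq KW(z)^{-7/9}\int_0^{W(z)^{-1/6}}\tau^{j-14/3}\,d\tau\leq KW(z)^{-(j+1)/6}.
\]
After changing the order of integration, we see that the left-hand side of \eqref{c2} does not exceed
\[
 K(1+D)^{1/2}\int_X^\infty\big(W^{-41/42}e+W^{1/42}|u|+W^{-8/7}e^{3/2}\big)\,dz.
\]
The integrals of the first two terms are bounded by $K$ owing to \eqref{Wp} and \eqref{z2}. For the third one,
\[
 \int_X^\infty W^{-8/7}e^{3/2}\,dz\leq M^{1/2}\Big(\int_X^\infty W^{-17/35}e\,dz\Big)^{1/2}\leq KM^{1/2}.\qedhere
\]
\end{proof}

\section{The Cauchy problem and the upper bound for the blast region}
\label{s3}

In the Lagrangian mass coordinate $x\in\R$, the equations of a viscous heat-conducting polytropic gas read
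\begin{gather}
 v_t=u_x,\qquad u_t=\sigma_x,\qquad c_V\theta_t=(\kappa\rho\theta_x)_x+\sigma u_x,
\label{ns}\\
 \sigma=\rho(\nu u_x-\theta),\qquad \rho=1/v,\qquad y_t=u.
\label{ns2}
\end{gather}
Here $v>0$ is the specific volume, $u$ the velocity, $\theta\geq0$ the temperature and $y$ the Eulerian coordinate, so that $\rho$ is the density and $\sigma$ the stress. The coefficients $\nu$, $\kappa$ and $c_V$ are positive constants. The units are such that the gas constant and the ambient density equal $1$, and the adiabatic exponent is $1+1/c_V$. The initial conditions are
\begin{equation}
 (v,u,\theta,y)|_{t=0}=(1,u^0,\theta^0,x).
\label{ic}
\end{equation}
We impose two conditions on the data.

$(C_1)$ The functions $u^0,\theta^0\in H^1(\R)$ vanish for $|x|\geq\ell$, with some $\ell>0$. Also $\theta^0>0$ almost everywhere on $(-\ell,\ell)$, and $\ln\theta^0\in L^1(-\ell,\ell)$.

$(C_2)$ We have $\int u^0\,dx=0$ and $\Pi^0(x):=\int_x^\infty u^0\,dz\geq0$ on $\R$.

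Condition $(C_2)$ holds in the classical case $u^0=0$ of a pure heat release. It also holds for any outward velocity, $xu^0(x)\geq0$, with zero total momentum. We define the energy and the effective size of the charge by
\[
 E=\int\big[\half(u^0)^2+c_V\theta^0\big]\,dx,\qquad
 \ell_*=\int_{-\ell}^{\ell}\Big[1+\ln\Big(1+\frac{E}{\ell\theta^0}\Big)\Big]dx<\infty.
\]
Below, $\Pi$, $\xi$ and $\psi$ are given by \eqref{prim1} at each time.

\begin{proposition}
\label{p1}
Under conditions $(C_1)$ and $(C_2)$, problem \eqref{ns}--\eqref{ic} has a unique global solution such that $\theta\geq0$ and, for every $T>0$,
\begin{equation}
 v,\rho\in L^\infty(Q_T),\quad v-1,u,\theta\in C([0,T];H^1(\R)),\quad u_t,\theta_t,u_{xx},\theta_{xx}\in L^2(Q_T).
\label{class}
\end{equation}
For every $\lambda>0$,
\begin{equation}
 \exp(\lambda|x|)(v-1,u,\theta)\in L^\infty(0,T;L^2(\R)),\qquad \exp(\lambda|x|)(u_x,\theta_x)\in L^2(Q_T).
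\label{decay}
\end{equation}
Moreover, $y=x+\xi$ and, with $c_0=\min\{2,1/c_V\}$, for all $t\geq0$ we have
\begin{gather}
 \int(v-1)\,dx=\int u\,dx=0,\qquad \int\big(\half u^2+c_V\theta\big)\,dx=E,
\label{cons}\\
 v\geq\exp(-\Pi/\nu),\qquad \psi\geq0,\qquad \int yu\,dx\geq c_0Et.
\label{props}
\end{gather}
\end{proposition}
\begin{proof}
We use the following local result \cite[Proposition 2.1]{LX}. Suppose that initially $v$ lies between positive constants, $v_x\in L^2(\R)$, $u,\theta\in H^1(\R)$ and $\theta\geq0$. Then there is a unique strong solution, with $\theta\geq0$, on a time interval determined by the coefficients and by these bounds and norms. For our data it belongs to the class \eqref{class}.

1. Let the solution exist on $[0,T]$. Put $\omega=\exp(2\lambda\min\{|x|,n\})$. We multiply the second and third equations \eqref{ns} by $A\omega u$ and $\omega\theta$, respectively, with a large constant $A$. Since $v$, $\rho$ and $\theta$ are bounded, we get
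\[
 \frac d{dt}\int\omega(Au^2+c_V\theta^2)\,dx+C^{-1}\int\omega(u_x^2+\theta_x^2)\,dx\leq C\int\omega(u^2+\theta^2)\,dx
\]
with $C$ independent of $n$. Gronwall's lemma, the limit $n\to\infty$ and the equation $v_t=u_x$ give \eqref{decay}. Then \eqref{cons} and the equalities $\xi_t=u$, $\psi_t=\Pi$ and $\Pi_t=-\sigma$ follow by integration. In particular, $y=x+\xi$ and $y_x=v$.

The equality $\Pi_t=-\sigma$ means that $v\Pi_t-\nu\Pi_{xx}=\theta\geq0$. The function $\Pi$ decays at both infinities. Multiplying by $\min\{\Pi,0\}$ and using $\Pi^0\geq0$, $v_t\in L^2(0,T;L^\infty(\R))$ and Gronwall's lemma, we get $\Pi\geq0$. Hence $\psi\geq0$. The same equality can be written in Kazhikhov's form
\begin{equation}
 \nu\big(v\exp(\Pi/\nu)\big)_t=\theta\exp(\Pi/\nu),
\label{kazh}
\end{equation}
so $v\exp(\Pi/\nu)\geq\exp(\Pi^0/\nu)\geq1$. Finally, we have the virial identity
\begin{equation}
 \int yu\,dx=\int v\Pi\,dx,\qquad \frac d{dt}\int yu\,dx=\int(u^2-v\sigma)\,dx=\int(u^2+\theta)\,dx.
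\label{vir}
\end{equation}
It implies the last bound \eqref{props}.

2. It remains to bound the solution on a finite interval of existence. We have $\|\xi\|_2\leq t\sqrt{2E}$ and $\xi_x\geq-1$, whence $\|\xi\|_\infty^3\leq3\|\xi\|_2^2\leq C$. On any interval of length $2\|\xi\|_\infty+1$ the integral of $v$ is at least $1$. By \eqref{vir}, such an interval contains a point where $\Pi\leq C$. Since $\|\Pi_x\|_2^2\leq2E$, we get $0\leq\Pi\leq C$ everywhere. Now \eqref{kazh} yields
\[
 \rho\leq C,\qquad \|v(t)\|_\infty^2\leq C\Big(1+\int_0^t\|\theta\|_\infty^2\,d\tau\Big).
\]

We continue as in \cite{KS}. Let $Z=\int[u^2+Au^4+(\half u^2+c_V\theta)^2]\,dx$ with a large constant $A$. Multiplying the momentum equation by $u$ and $u^3$, and the total energy equation by $\half u^2+c_V\theta$, we find
\[
 Z'+C^{-1}\int\rho(u_x^2+\theta_x^2)\,dx\leq C\int\rho\theta^2(1+u^2)\,dx\leq C(Z+\|\theta\|_\infty^2).
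\]
Also $\|\theta\|_\infty^3\leq C\big(\int\sqrt\theta\,|\theta_x|\,dx\big)^2\leq C\|v\|_\infty\int\rho\theta_x^2\,dx$. Thus $\|\theta\|_\infty^2\leq\eta\int\rho\theta_x^2\,dx+C_\eta\|v\|_\infty^2$ for any $\eta>0$. Gronwall's lemma for $Z+\int_0^t\|\theta\|_\infty^2\,d\tau$ bounds this quantity, and then also $\|v\|_\infty$ and the norms of $u_x$ and $\theta_x$ in $L^2(Q_T)$.

The function $\varphi=u-\nu(\ln v)_x$ satisfies $\varphi_t+\nu^{-1}\rho\theta(\varphi-u)=-\rho\theta_x$. This bounds $\|\varphi\|_2$ and hence $\|v_x\|_2$. Finally, we multiply the momentum equation by $u_{xx}$ and then the temperature equation by $\theta_{xx}$, and use $\|f_x\|_\infty^2\leq2\|f_x\|_2\|f_{xx}\|_2$ for $f=u,\theta$. This bounds $u$ and then $\theta$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. So the local solution extends to all times.
\end{proof}

For $T>0$, we define the Sedov--Taylor length and velocity, the Reynolds number and the viscous length:
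\[
 R=(ET^2)^{1/3},\qquad U=\frac RT=\Big(\frac ET\Big)^{1/3},\qquad
 \Rn=\frac{RU}{\nu}=\frac{(E^2T)^{1/3}}{\nu},\qquad h=\frac\nu U=\frac R{\Rn}.
\]
Our first main result is as follows.

\begin{theorem}
\label{t1}
There are constants $K_0\geq1$ and $K$, depending only on $c_V$ and $\kappa/\nu$, with the following property. Let conditions $(C_1)$ and $(C_2)$ hold, and let $T$ be such that $R\geq\ell_*$ and $\Rn\geq1$. Then for every $t\in[0,T]$ there is a closed interval $I=I(t)\subset[-K_0R,K_0R]$ such that, at time $t$,
\begin{gather}
 \int_{\R\setminus I}\Big[1+\frac{\operatorname{dist}(x,I)^6}{h^6}\Big]\big(\half u^2+c_V\theta\big)\,dx\leq\frac E{\Rn},
 \qquad \int_{\R\setminus I}|v-1|\,dx\leq Kh,
\label{out}\\
 \int_I\Big(\Big|\ln\frac\theta{U^2}\Big|+|\ln\rho|\Big)\,dx\leq KR.
\label{in}
\end{gather}
\end{theorem}

\begin{rem}
1. The condition $\Rn\geq1$ means exactly that $R$ is not less than the diffusion length $\sqrt{\nu T}$.

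2. For $u^0=0$ and $\theta^0=\ell^{-1}\Theta(x/\ell)$ with a fixed profile $\Theta$, the energy is fixed and $\ell_*$ is proportional to $\ell$. So the bounds are uniform in the point explosion limit $\ell\to0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t1}]
There are five steps. After some preparations, we bound the quantity $M$ from \eqref{LDM} by the length of $I$. Then we bound a localized entropy from below and compare the result with the available energy.

\smallskip
1. We pass to the variables $x/h$ and $Ut/h$ and the functions $v$, $u/U$, $\theta/U^2$ and $y/h$. The problem keeps its form, with $\nu$ and $\kappa$ replaced by $1$ and $\kappa/\nu$. The lengths $\ell$ and $\ell_*$ are divided by $h$, and $E$ is divided by $\nu U=E/\Rn$. So we may assume that
\begin{equation}
 \nu=U=h=1,\qquad T=E=R=\Rn\geq\max\{1,\ell_*\},\qquad \ell_*\geq2\ell.
\label{scal}
\end{equation}

To work with the logarithm of the temperature, we perturb it. Let $b$ solve the linear problem
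\[
 c_Vb_t=(\kappa\rho b_x)_x\quad\text{in}\ \ Q_T,\qquad b|_{t=0}=\exp(-|x|).
\]
By the usual energy estimates, $b$ has the same regularity as $\theta$ in \eqref{class}, and $\exp(\lambda|x|)b_x\in L^2(Q_T)$ for $\lambda<1$. Also $\int b\,dx=2$. The fundamental solution of a uniformly parabolic equation in divergence form with bounded coefficients lies between two Gaussian kernels \cite{Ar}. Hence $C^{-1}\leq b\exp(|x|)\leq C$ in $Q_T$. We take any $\ve\in(0,1]$ such that
\begin{equation}
 \ve\int_{Q_T}\rho b\,dxdt\leq1
\label{eps}
\end{equation}
and put
\[
 \vt=\theta+\ve b,\qquad e=\half u^2+c_V\vt,\qquad q=\half u^2+\kappa\vt,\qquad \Phi=\rho(\theta u-q_x).
\]
Then $0\leq\theta<\vt$, $K^{-1}e\leq q\leq Ke$ and
\begin{equation}
 c_V\vt_t=(\kappa\rho\vt_x)_x+\rho(u_x^2-\theta u_x),\qquad e_t=-\Phi_x,\qquad \int e\,dx=E_\ve:=E+2c_V\ve.
\label{pert}
\end{equation}

By Proposition~\ref{p1}, at each time the triple $(v,u,\vt)$ satisfies all assumptions of Section~\ref{s2}. We denote the corresponding $W,H,J,X,D,M$ by $W_+,H_+,J_+,X_+,D_+,M_+$. The reflection $(x,u,y)\mapsto(-x,-u,-y)$ preserves the problem and conditions $(C_1)$ and $(C_2)$. It gives the mirror objects $W_-=\int_{-\infty}^xe\,dz$, $H_-$, $J_-$, $X_-$, $D_-$ and $M_-$, for which Lemmas~\ref{l1}--\ref{l3} hold on $(-\infty,X_-]$. Since $W_++W_-=E_\ve\geq1>2\delta$, we have $X_-<X_+$. We set
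\[
 I_\ve=[X_-,X_+],\qquad L=X_+-X_-.
\]

By \eqref{pert}, $W_{+t}=\Phi$ and $(vW_+)_t=(uW_+-q)_x+u(e+\theta)$. Therefore
\[
 H_{+t}=\int_x^\infty\big[5(z-x)^4(q-uW_+)+(z-x)^5u(e+\theta)\big]\,dz,
\]
and, with $B$ from \eqref{B},
\begin{equation}
 |J_{+t}|\leq|\Phi|+KB,\qquad
 |\Phi|\leq K\rho\sqrt{e\vt}\,\Big(\sqrt\vt+\frac{|u_x|}{\sqrt\vt}+\frac{|\vt_x|}{\vt}\Big).
\label{Jt}
\end{equation}

We note why the computations below are legitimate. By \eqref{class} and \eqref{decay}, $u$ and $\theta$ decay faster than any exponential, uniformly in $t\leq T$. So, for fixed $\ve$, the functions $\vt$, $e$, $W_\pm$ and $J_\pm$ are comparable to $\exp(-|x|)$ for $\pm x\geq0$. Also $\exp(\lambda|x|)(u_x,\vt_x,\Phi)\in L^2(Q_T)$ for all $\lambda<1$. It follows that all densities, fluxes and sources in Steps 2 and 3 belong to $L^1(Q_T)$. Hence the functionals considered there are absolutely continuous on $[0,T]$, and there are no contributions from $x=\pm\infty$.

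\smallskip
2. We bound $M_\pm$. Let
\[
 f(w)=\int_0^w\tau^{-4/5}\exp(-\tau)\,d\tau,\qquad Y(t)=\int yf'(W_+)e\,dx.
\]
The function $f$ is bounded and concave, $f(w)\leq5w^{1/5}$, $0<f'\leq|f''|$, and $|f''(w)|\geq K^{-1}w^{-9/5}$ for $w\leq\delta$. The number $f_E:=\int f'(W_+)e\,dx=f(E_\ve)$ lies between $f(1)$ and $f(\infty)$.

We have $(f'(W_+)e)_t=-(f'(W_+)\Phi)_x$, $y_t=u$ and $y_x=v$. Two integrations by parts give
\[
 Y'=\int f'(W_+)(ue+v\Phi)\,dx=\int\big[f'(W_+)u(e+\theta)+|f''(W_+)|eq\big]\,dx.
\]
Since $|u|(e+\theta)\leq\half eq+Ke$ and $f'\leq|f''|$, we obtain
\begin{equation}
 Y'\geq K^{-1}M_+-K.
\label{Y}
\end{equation}

At $t=0$ we have $e=c_V\ve\exp(-|x|)$ for $|x|>\ell$. Moreover, $W_+=e$ for $x>\ell$ and $W_+\geq1$ for $x<-\ell$. Hence $|Y(0)|\leq K(1+\ell)\leq KR$. At time $t$, the monotonicity of $y$ and bounds \eqref{z2} and \eqref{z3} give
\[
 Y-f_E\,y(X_+)\leq\int_{X_+}^\infty\big(y-y(X_+)\big)f'(W_+)e\,dx=\int_{X_+}^\infty vf(W_+)\,dx\leq K.
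\]
Also $|y(X_+)-X_+|=|\xi(X_+)|\leq K$. We integrate \eqref{Y} and argue in the same way for the mirror objects:
\[
 0\leq K^{-1}\int_0^tM_\pm\,d\tau\leq\pm f_EX_\pm(t)+KR.
\]
Consequently, for $0\leq t\leq T$,
\begin{equation}
 X_+(t)\geq-KR,\qquad X_-(t)\leq KR,\qquad \int_0^t(M_++M_-)\,d\tau\leq K\big(L(t)+R\big).
\label{Mb}
\end{equation}

\smallskip
3. We derive the localized entropy inequality. Fix a nondecreasing function $g\in C^1(0,\infty)$ such that $g(\tau)=(\tau/\delta)^a$ for $\tau\leq\delta/2$ and $g(\tau)=1$ for $\tau\geq\delta$. Define the cut-off $\chi=g(J_+)g(J_-)$. It equals $1$ on $I_\ve$. To the right of $I_\ve$ we have $\chi=g(J_+)$, so that
\begin{equation}
 \chi\geq K^{-1}J_+^a,\qquad |\chi_x|\leq KJ_+^{a-1}|J_{+x}|,\qquad |\chi_t|\leq KJ_+^{a-1}|J_{+t}|.
\label{chi}
\end{equation}
The mirror bounds hold to the left of $I_\ve$. We introduce the entropy and its nonsingular substitute,
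\[
 s=c_V\ln\vt+\ln\frac v2,\qquad s^*=c_V\ln(1+\vt)+\ln_+\frac v2.
\]
Their difference $s^*-s$ is the function $\Lambda$ from \eqref{LDM}. Our functional is
\[
 S(t)=\int\big[\chi s+(1-\chi)s^*\big]\,dx=\int(s^*-\chi\Lambda)\,dx.
\]

From \eqref{pert} and $(\ln v)_t=\rho u_x$ we get
\[
 s_t=\frac{(\kappa\rho\vt_x)_x+\rho(u_x^2+\ve bu_x)}{\vt},\qquad
 s^*_t=\frac{(\kappa\rho\vt_x)_x+\rho(u_x^2+\beta u_x)}{1+\vt},
\]
where $\beta=-\theta$ if $v\leq2$ and $\beta=1+\ve b$ if $v>2$. Since $\theta\leq\vt$ and $\ve b\leq\vt$,
\[
 \frac{u_x^2+\ve bu_x}{\vt}\geq\frac{u_x^2}{2\vt}-\frac{\ve b}2,\qquad
 \frac{u_x^2+\beta u_x}{1+\vt}\geq-\frac{\vt+|v-1|}{4}.
\]
The second inequality is needed only outside $I_\ve$. There, by Lemma~\ref{l1},
\begin{equation}
 \rho\leq2,\qquad \int_{\R\setminus I_\ve}\big(\vt+|v-1|\big)\,dx\leq K.
\label{outs}
\end{equation}
We integrate the conduction terms by parts using the formula
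\[
 \Big(\frac\chi\vt+\frac{1-\chi}{1+\vt}\Big)_x=\frac{\chi_x}{\vt(1+\vt)}-\Big(\frac\chi{\vt^2}+\frac{1-\chi}{(1+\vt)^2}\Big)\vt_x.
\]
Dropping some nonnegative terms and applying the first bound \eqref{chi}, we arrive at
\begin{equation}
 S'\geq K^{-1}(D_++D_-)-K-\frac\ve2\int\rho b\,dx-\int\Big(\kappa\rho|\chi_x|\frac{|\vt_x|}{\vt}+|\chi_t|\Lambda\Big)dx.
\label{S1}
\end{equation}

The last integrand vanishes on $I_\ve$. Consider the half-line $x>X_+$ and omit the subscript $+$. By \eqref{chi}, \eqref{Jt}, \eqref{outs} and the Cauchy--Schwarz inequality, its contribution to the last integral is at most
\[
 K(1+D)^{1/2}\Big(\int_X^\infty J^{a-2}\big(J_x^2+e\vt\Lambda^2\big)\,dx\Big)^{1/2}+K\int_X^\infty J^{a-1}B\Lambda\,dx.
\]
By Lemma~\ref{l3}, this does not exceed $K(1+D)^{1/2}(1+M)^{1/2}$. The same holds for $x<X_-$. Young's inequality now allows us to absorb $D_\pm$ in \eqref{S1}:
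\[
 S'\geq-K(1+M_++M_-)-\frac\ve2\int\rho b\,dx.
\]
Integrating and applying \eqref{scal}, \eqref{eps} and \eqref{Mb}, we conclude that
\begin{equation}
 S(t)\geq S(0)-K\big(L(t)+R\big),\qquad 0\leq t\leq T.
\label{S2}
\end{equation}

\smallskip
4. We bound $S(0)$ from below. At $t=0$ we have $v=1$ and $s^*\geq0$. For $\pm x>\ell$, we have $\vt=\ve\exp(-|x|)\leq1$ and $J_\pm=121c_V\vt$. Hence
\[
 \chi\Lambda\leq K\vt^a\big(1+\ln(1/\vt)\big)\leq K\exp(-a|x|/2)\qquad\text{for}\ \ |x|>\ell.
\]
For $|x|<\ell$, we use $\chi\leq1$, $\vt\geq\theta^0$ and $E/\ell\geq1$, see \eqref{scal}. They give $\chi\Lambda\leq c_V\ln(1+E/(\ell\theta^0))+\ln2$. Thus
\[
 S(0)\geq-K(1+\ell_*)\geq-KR.
\]
At time $t$, outside $I_\ve$ the integrand of $S$ does not exceed $s^*\leq c_V\vt+|v-1|$. So \eqref{outs} and \eqref{S2} yield
\begin{equation}
 \int_{I_\ve}(c_V\ln\vt+\ln v)\,dx\geq-K_*(L+R)
\label{S3}
\end{equation}
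with a constant $K_*$ that depends only on $c_V$ and $\kappa/\nu$.

\smallskip
5. We compare \eqref{S3} with the energy. For any $A>0$, we have $\ln\vt\leq A\vt-\ln A$. Also, by \eqref{cons} and \eqref{outs},
\[
 \int_{I_\ve}\ln v\,dx\leq\int_{I_\ve}(v-1)\,dx=-\int_{\R\setminus I_\ve}(v-1)\,dx\leq K.
\]
Therefore \eqref{S3} implies $c_VL\ln A\leq AE_\ve+K+K_*(L+R)$. We choose $A$ such that $c_V\ln A=K_*+1$ and obtain $L\leq KR$. Together with the first two bounds \eqref{Mb}, this gives $I_\ve\subset[-K_0R,K_0R]$.

Since $|\ln\tau|\leq2\tau-\ln\tau$ for $\tau>0$, bound \eqref{S3} now also gives
\[
 \int_{I_\ve}\big(c_V|\ln\vt|+|\ln v|\big)\,dx\leq2E_\ve+2(L+K)+K_*(L+R)\leq KR.
\]
Bounds \eqref{out} hold for $I_\ve$ by \eqref{z1} and \eqref{z3}, because $\theta\leq\vt$ and $24\delta<1$. None of the constants $K$ depends on $\ve$. For fixed $t$, we let $\ve\to0$ along a sequence for which the endpoints of $I_\ve$ converge. By Fatou's lemma, the limiting interval $I$ satisfies \eqref{out} and \eqref{in}.
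\end{proof}

\section{Two-sided bounds for the blast wave}
\label{s4}

A viscous flow has no sharp shock, so we locate the front by a level of the density. For $\alpha>0$, let
\[
 r_\alpha(t)=\sup\big\{|y(x,t)|:\ \rho(x,t)\geq1+\alpha\big\},\qquad \sup\varnothing:=0.
\]
This is the largest Eulerian distance from the origin at which the gas is compressed at least $1+\alpha$ times. Our second main result is the Sedov--Taylor law for this distance and for the distribution of the energy.

\begin{theorem}
\label{t2}
There is a constant $K_1\geq1$, depending only on $c_V$ and $\kappa/\nu$, with the following property. Let conditions $(C_1)$ and $(C_2)$ hold, and let $T$ be such that $R\geq\ell_*$ and $\Rn\geq K_1$. Then the following statements are valid at time $T$.

1. For any $\alpha$ with $K_1\Rn^{-5/2}\leq\alpha\leq K_1^{-1}$,
\begin{equation}
 K_1^{-1}(ET^2)^{1/3}\leq r_\alpha(T)\leq K_1(ET^2)^{1/3}.
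\label{law}
\end{equation}

2. The gas situated in the layer $K_1^{-1}R\leq|y|\leq K_1R$ has kinetic energy at least $K_1^{-1}E$.

3. The interval $I=I(T)$ from Theorem~\ref{t1} satisfies
\[
 |I|\geq K_1^{-1}R,\qquad
 \frac1{|I|}\int_I\Big(\Big|\ln\frac{\theta}{(E/T)^{2/3}}\Big|+|\ln\rho|\Big)dx\leq K_1,\qquad
 \int_Ic_V\theta\,dx\geq K_1^{-1}E.
\]
\end{theorem}
\begin{proof}
We again use the normalization \eqref{scal}, so that $R=\Rn$ is large. Put $\Omega=(-2K_0R,2K_0R)$. Outside $\Omega$ we have $\operatorname{dist}(x,I(t))\geq|x|/2$. By \eqref{out} and \eqref{cons}, for all $t\leq T$ we have $|\xi|\leq K$ outside $\Omega$ and $\int_{\R\setminus\Omega}x^6u^2\,dx\leq K$. The Cauchy--Schwarz inequality and the monotonicity of $y=x+\xi$ give
\begin{equation}
 \int_{\R\setminus\Omega}|u|\,dx\leq KR^{-5/2},\qquad \int_{\R\setminus\Omega}|yu|\,dx\leq KR^{-3/2},\qquad
 |y|\leq K_2R\ \ \text{on}\ \ \Omega.
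\label{tail}
\end{equation}
Therefore the last bound \eqref{props} can be localized:
\begin{equation}
 \int_\Omega yu\,dx\geq c_0Rt-KR^{-3/2},\qquad 0\leq t\leq T=R.
\label{virloc}
\end{equation}
We fix $k\in(0,1)$, depending only on $c_0$ and $K_0$, such that $4K_0k^2\leq c_0/4$ and $(8K_0)^{1/2}k\leq c_0/4$. Let $\Omega'=\{x\in\Omega:\ |y(x,T)|\geq kR\}$.

\smallskip
1. Outside $\Omega$, bounds \eqref{props} and \eqref{tail} and the equality $\int u\,dx=0$ give $\ln\rho\leq\Pi\leq KR^{-5/2}$. For $K_1$ large enough, this means that $\rho<1+\alpha$ there. Hence $r_\alpha(T)\leq K_2R$.

For the lower bound, we use $y_x=v$ and $y_t=u$ and write, at time $T$,
\[
 \int_\Omega y^2(1-v)\,dx=2\int_0^T\!\!\int_\Omega yu\,dxdt-\frac13\,(y^3-x^3)\Big|_{x=-2K_0R}^{x=2K_0R}
 \geq c_0R^3-KR^2\geq\frac{c_0}2R^3.
\]
The contribution of $\Omega\setminus\Omega'$ to the left-hand side is at most $4K_0k^2R^3\leq c_0R^3/4$. So $\Omega'$ contains a point where
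\[
 1-v\geq\alpha_0:=\frac{c_0}{16K_0K_2^2},
\]
and thus $\rho\geq1+\alpha_0$. Hence $r_\alpha(T)\geq kR$ for $\alpha\leq\alpha_0$.

\smallskip
2. At time $T$, bound \eqref{virloc} and the Cauchy--Schwarz inequality imply
\[
 \frac{c_0}2R^2\leq\int_\Omega yu\,dx\leq(4K_0R)^{1/2}\Big[kR\,(2R)^{1/2}+K_2R\Big(\int_{\Omega'}u^2\,dx\Big)^{1/2}\Big].
\]
The first term on the right is at most $c_0R^2/4$. Therefore $\int_{\Omega'}u^2\,dx\geq K^{-1}R=K^{-1}E$.

\smallskip
3. By \eqref{out}, $\int_{\R\setminus I}|u|\,dx\leq K$. Hence
\[
 \frac{c_0}2R^2\leq\int_\Omega yu\,dx\leq K_2R\,\big[(2R|I|)^{1/2}+K\big],
\]
and $|I|\geq K^{-1}R$ for large $R$. Now \eqref{in} gives the bound for the mean value. Finally, by Jensen's inequality,
\[
 \int_I\theta\,dx\geq|I|\exp\Big(\frac1{|I|}\int_I\ln\theta\,dx\Big)\geq K^{-1}R=K^{-1}E.
\]
It remains to take $K_1$ large enough.
\end{proof}

\begin{corollary}
Let conditions $(C_1)$ and $(C_2)$ hold, and let $0<\alpha\leq K_1^{-1}$.

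1. Let the coefficients be fixed. Then the law \eqref{law} holds for all sufficiently large $T$. The energy of the gas in the region $|x|\geq2K_0R$ at time $T$ does not exceed $E\,\Rn^{-7}=O(T^{-7/3})$.

2. Let the data, $c_V$, $\kappa/\nu$ and a time $T$ with $R\geq\ell_*$ be fixed, and let $\nu\to0$. Then all statements of Theorem~\ref{t2} hold for small $\nu$. In the region $|x|\geq K_0R$, we have $(v-1,u,\theta)\to0$ in $L^1\times L^2\times L^1$, uniformly in $0\leq t\leq T$.
\end{corollary}
\begin{proof}
In both cases $\Rn\to\infty$, and in the first one also $R\to\infty$. So Theorems~\ref{t1} and~\ref{t2} apply. The remaining assertions follow from \eqref{out}, since $h=R/\Rn$ and $\operatorname{dist}(x,I)\geq R$ for $|x|\geq2K_0R$.
\end{proof}

Items 2 and 3 of Theorem~\ref{t2} show that the kinetic energy and the heat each keep a fixed share of $E$, for arbitrarily long times and arbitrarily small dissipation. For even $\theta^0$ and odd $u^0$, the solution is symmetric. Thus the results also cover an explosion on a half-line next to a rigid insulated wall.

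\renewcommand{\refname}{\normalsize REFERENCES}
{\small
\begin{thebibliography}{99}

\bibitem{AKM} S.N. Antontsev, A.V. Kazhikhov, V.N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, Amsterdam, 1990.

\bibitem{Ar} D.G. Aronson, Bounds for the fundamental solution of a parabolic equation, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{Ba} G.I. Barenblatt, \emph{Scaling, Self-similarity, and Intermediate Asymptotics}, Cambridge Univ. Press, Cambridge, 1996.

\bibitem{CGKD} S. Chakraborti, S. Ganapa, P.L. Krapivsky, A. Dhar, Blast in a one-dimensional cold gas: from Newtonian dynamics to hydrodynamics, Phys. Rev. Lett. 126 (2021), 244503; arXiv:2102.08321.

\bibitem{GCKD} S. Ganapa, S. Chakraborti, P.L. Krapivsky, A. Dhar, The Taylor--von Neumann--Sedov blast-wave solution: comparisons with microscopic simulations of a one-dimensional gas, arXiv:2010.15868.

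\bibitem{Go} A.N. Golubyatnikov, Estimates of the motion of shock waves in one-dimensional nonstationary problems of gas dynamics, Dokl. Akad. Nauk SSSR 237 (1977), no. 4, 800--803 (in Russian).

\bibitem{Ji} S. Jiang, Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains, Comm. Math. Phys. 200 (1999), 181--193.

\bibitem{Ka} A.V. Kazhikhov, Cauchy problem for viscous gas equations, Siberian Math. J. 23 (1982), 44--49.

\bibitem{KS} A.V. Kazhikhov, V.V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.

\bibitem{LL} Jing Li, Z. Liang, Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier--Stokes system in unbounded domains with large data, Arch. Ration. Mech. Anal. 220 (2016), 1195--1208.

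\bibitem{LX} Jinkai Li, Z. Xin, Entropy-bounded solutions to the one-dimensional heat conductive compressible Navier--Stokes equations with far field vacuum, Comm. Pure Appl. Math. 75 (2022), 2393--2445; arXiv:2002.03372.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{vN} J. von Neumann, The point source solution, in: \emph{Collected Works}, Vol. 6, Pergamon Press, Oxford, 1963.

\bibitem{Se} L.I. Sedov, Propagation of strong shock waves, J. Appl. Math. Mech. 10 (1946), 241--250.

\bibitem{Si} T.C. Sideris, Formation of singularities in three-dimensional compressible fluids, Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{SCDK} S.K. Singh, S. Chakraborti, A. Dhar, P.L. Krapivsky, Blast waves in the zero temperature hard sphere gas: double scaling structure, arXiv:2211.10315.

\bibitem{Ta} G.I. Taylor, The formation of a blast wave by a very intense explosion. I. Theoretical discussion, Proc. Roy. Soc. London Ser. A 201 (1950), 159--174.

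\bibitem{Zl} A. Zlotnik, On weak solutions to the 1D compressible Navier--Stokes equations: a Lipschitz continuous dependence on data in weaker norms and an error of their homogenization, arXiv preprint, February 2026.

\end{thebibliography}}
\end{document}
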